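\documentclass[tightenlines,prl,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The non-backtracking percolation bound and its tightness from
  one linear inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hamilton and Pryadko showed that the site percolation threshold of a
  quasi-transitive graph is at least the inverse spectral radius of
  its Hashimoto matrix $H$, with equality on trees. We derive both
  statements from the inequality $Hx\ge\lambda x$. On any graph,
  deleting one vertex of an infinite cluster produces a solution with
  $\lambda=1/p$. On a tree, any bounded non-negative solution with
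  $\lambda>1/p$, once rescaled, bounds the percolation probabilities
  from below. The proof needs no covering graphs, no Perron--Frobenius
  theorem, and no theory of branching numbers or branching processes.
\end{abstract}
\maketitle

Percolation is the basic model of a network whose nodes fail at
random. Its threshold $p_c$ is known exactly for very few graphs, so
one looks for bounds that can be computed from local data. The
classical one, $p_c\ge(d_{\max}-1)^{-1}$, sees only the largest vertex
degree. For quasi-transitive graphs, Hamilton and Pryadko~\cite{HP14}
improved it to
\begin{equation}
  p_c\ge 1/\rho(H),\quad\text{with equality on trees},
  \label{eq:main}
\end{equation}
where $\rho(H)$ is the spectral radius of the Hashimoto, or
non-backtracking, matrix~\cite{Hashimoto}. Their proof linearizes the
percolation recursion on a tree, and analyzes the resulting eigenvalue
problem by pruning leaves and applying Perron--Frobenius theory. A
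general graph is then turned into a tree by an infinite sequence of
coverings, and thresholds are compared by a theorem of Benjamini and
Schramm~\cite{BS}.

Other routes are known. Karrer, Newman, and Zdeborov\'a~\cite{KNZ}
arrived independently at the bond version, using a correlation
inequality and a stability analysis of nonlinear message-passing
equations. The shortest earlier proof we know of treats the two halves
of Eq.~(\ref{eq:main}) by different methods. The inequality follows
from the classical union bound over long paths~\cite{BH}, with the
paths counted by powers of $H$~\cite{HP17,HP16}. That step is already
brief, and most of the work lies in the equality. For this one
combines Lyons' theorem, which identifies $1/p_c$ with the branching
number of a tree~\cite{Lyons90}, with Furstenberg's theorem, which
identifies the branching number of a subperiodic tree with its growth
rate (see Refs.~\cite{LP,Bhadoo}). Alternatively, one can use the
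survival criterion for multitype branching processes~\cite{Harris},
after a reduction to the irreducible case. Pruning leaves does not
accomplish this reduction.

\begin{example}
  \label{ex:levels}
  Arrange a tree in levels $k\in\mathbb{Z}$. A vertex at level $k$ has
  one parent at level $k-1$, and one, two, or three children as
  $k\equiv0$, $1$, or $2\pmod 3$. This tree is quasi-transitive and has
  no leaves. The degree of a vertex determines its level modulo $3$, so
  every automorphism maps parents to parents. A non-backtracking walk
  that has once stepped to a child can never step to a parent. Hence
  $H$ stays reducible when equivalent directed edges are identified,
  contrary to Lemma~2 in the preprint version of Ref.~\cite{HP14}.
\end{example}

Here we obtain both halves of Eq.~(\ref{eq:main}) by replacing the
eigenvalue equation with the inequality
\begin{equation}
  Hx\ge\lambda x.
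  \label{eq:test}
\end{equation}
The percolation probabilities of any graph satisfy it as they stand,
so cycles need not be removed and nothing is linearized. On a tree, a
one-line induction gives the converse. Since $x$ may have zero
components, leaves and reducibility play no role. The only outside
fact used is Gelfand's formula: the spectral radius of a matrix $B$
equals $\lim_n\|B^n\|^{1/n}$ in any operator norm. For the lower bound
alone, our argument is a local form of the union bound and the saving
over path counting is small. The main saving is that exactness on
trees becomes as short as the bound itself.

All graphs below are simple, countable, and locally finite, with at
least one edge. A graph $\cG$ is \emph{quasi-transitive} if its
automorphism group has finitely many orbits on the vertices; its
degrees are then bounded. Vertices are open independently with
probability $p$, and \emph{clusters} are the components of the
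subgraph induced by the open vertices. We say that $\cG$
\emph{percolates} at $p$ if some vertex lies in an infinite cluster
with positive probability. The threshold $p_c$ is the infimum of such
$p$, or $1$ if there are none.

An \emph{arc} $ij$ is an ordered pair of adjacent vertices, $i\sim j$.
The Hashimoto matrix, which is the adjacency matrix of the oriented
line graph~\cite{KS}, acts on vectors indexed by arcs:
\begin{equation}
  (Hx)_{ij}=\sum_{l\sim j,\;l\ne i}x_{jl}.
\end{equation}
Vectors are compared componentwise, $\|x\|$ is the supremum norm, and
$\one$ is the vector of ones. A non-negative matrix $B$ with bounded
row sums has norm $\|B\one\|$ on bounded vectors, so its spectral
radius there is
\begin{equation}
  \rho(B)=\lim_{n\to\infty}\|B^n\one\|^{1/n}.
  \label{eq:rho}
\end{equation}

A quasi-transitive graph has finitely many orbits of arcs, and $H$
acts on the vectors constant on each orbit as a finite non-negative
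matrix $M$. Since $\one$ is such a vector, Eq.~(\ref{eq:rho}) gives
$\rho(H)=\rho(M)$, the largest modulus of an eigenvalue of $M$. This
is the sense in which Eq.~(\ref{eq:main}) is to be read; for a
$d$-regular graph, $\rho(H)=d-1$. Admitting unbounded eigenvectors
could only enlarge $\rho$ and weaken the bound. With the $\ell^2$
spectral radius, which is $\sqrt{d-1}$ on the $d$-regular
tree~\cite{AFH}, the bound would be false.

Call $x$ a \emph{test vector for} $\lambda\ge0$ if it is bounded,
non-negative, not identically zero, and satisfies
Eq.~(\ref{eq:test}). The following is the elementary part of the
Collatz--Wielandt formula; the device of taking moduli is borrowed
from Ref.~\cite{Wielandt}.

\begin{lemma}
  \label{lem:test}
  If a graph of bounded degree has a test vector for $\lambda$, then
  $\lambda\le\rho(H)$. A quasi-transitive graph has a test vector for
  $\lambda=\rho(H)$.
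\end{lemma}
\begin{proof}
  Scale the test vector so that $\|x\|=1$. Then
  $\lambda^nx\le H^nx\le H^n\one$, so $\lambda^n\le\|H^n\one\|$. For
  the second claim, take a complex eigenvector $z$ of $M$ whose
  eigenvalue has modulus $\rho(H)$, and regard it as a vector on the
  arcs. It is bounded, and $H|z|\ge|Hz|=\rho(H)|z|$.
\end{proof}

Write $\cG-i$ for the graph with the vertex $i$ deleted. For each arc
$ij$, let
\begin{equation}
  \theta_{ij}=\mathbb{P}(j\text{ is in an infinite cluster of }\cG-i).
\end{equation}
Probabilities of this kind are the usual variables of the tree
recursion and of message passing~\cite{HP14,KNZ}. We begin with trees,
where a test vector forces percolation.

\begin{lemma}
  \label{lem:tree}
  If a tree $\cT$ has a test vector for $\lambda$ and $p\lambda>1$,
  then $\cT$ percolates at $p$.
\end{lemma}
\begin{proof}
  Scale the test vector so that $\|x\|=p-1/\lambda$. Let
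  $\theta^{(n)}_{ij}$ be the probability that $\cT-i$ contains an open
  simple path with $n$ edges starting at $j$. By local finiteness,
  $\theta^{(n)}_{ij}$ decreases to $\theta_{ij}$. It therefore
  suffices to show that $\theta^{(n)}\ge x$ for every $n$.

  This holds for $\theta^{(0)}=p\one$. Suppose it holds for $n$, so
  that $s\equiv(H\theta^{(n)})_{ij}\ge\lambda x_{ij}$. The branches at
  $j$ are disjoint, hence independent, and
  \[
    \theta^{(n+1)}_{ij}
    =p\Bigl[1-\prod_{l\sim j,\;l\ne i}
    \bigl(1-\theta^{(n)}_{jl}\bigr)\Bigr].
  \]
  The product is at most $e^{-s}\le1/(1+s)$. As
  $1+\lambda x_{ij}\le p\lambda$ by our choice of scale, we get
  \[
    \theta^{(n+1)}_{ij}\ge\frac{ps}{1+s}
    \ge\frac{p\lambda x_{ij}}{1+\lambda x_{ij}}\ge x_{ij}.\qedhere
  \]
\end{proof}

The function $s/(1+s)$ is the series law for conductances. The lemma
is a stripped-down relative of the comparison between percolation on
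trees and electrical networks, due to Lyons~\cite{Lyons92} and
sharpened by Marchal~\cite{Marchal}.

In the other direction, percolation supplies a test vector whether or
not the graph has cycles. This gives the main theorem of
Ref.~\cite{HP14}, with no symmetry required for the inequality.

\begin{theorem}
  \label{th:main}
  Let $\cG$ be a graph of bounded degree, for instance a
  quasi-transitive graph, with a component that is not a finite tree.
  Then $p_c\ge1/\rho(H)$. Equality holds if $\cG$ is a
  quasi-transitive tree.
\end{theorem}
\begin{proof}
  Suppose $j$ lies in an infinite cluster of $\cG-i$. Deleting $j$
  breaks this cluster into finitely many connected pieces, each
  containing a neighbor $l\ne i$ of $j$, and one of the pieces is
  infinite. So $j$ is open, and some such $l$ lies in an infinite
  cluster of $\cG-j$. The latter event does not involve the state of
  $j$, and the union bound over $l$ gives
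  \begin{equation}
    \theta_{ij}\le p\sum_{l\sim j,\;l\ne i}\theta_{jl}
    =p\,(H\theta)_{ij}.
    \label{eq:onestep}
  \end{equation}
  If $\cG$ percolates at $p$, the same deletion applied to an infinite
  cluster of $\cG$ shows that $\theta\ne0$. Then $\theta$ is a test
  vector for $1/p$, and $p\ge1/\rho(H)$ by Lemma~\ref{lem:test}.

  If $\cG$ percolates at no $p$, then $p_c=1$ and all components are
  finite, so one of them contains a cycle. The indicator of the arcs
  going one way around it is a test vector for $1$, and again
  $p_c\ge1/\rho(H)$.

  A quasi-transitive tree has a test vector for $\rho(H)$ by
  Lemma~\ref{lem:test}. By Lemma~\ref{lem:tree} it percolates whenever
  $1/\rho(H)<p\le1$, so $p_c\le1/\rho(H)$.
\end{proof}

This completes the proof of Eq.~(\ref{eq:main}). In
Example~\ref{ex:levels}, $M$ is block triangular. Its two diagonal
blocks, for arcs pointing to children and to parents, have cubes $6I$
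and $I$. Thus $p_c=6^{-1/3}$.

Hamilton and Pryadko also compare $H$ with the adjacency matrix $A$ of
$\cG$. We include a short quantitative proof that applies to infinite
graphs as well. It inserts backtracking steps into walks, as is done
in proofs of the cogrowth formula~\cite{Bartholdi}.

\begin{theorem}
  \label{th:adjacency}
  For a graph of bounded degree, with $r=\rho(A)$,
  \[
    \rho(H)\le\frac{r^3}{r^2+1}<r.
  \]
\end{theorem}
\begin{proof}
  The graph has an edge, so $r\ge1$. Fix $0<t<1/r$ and give a walk of
  $m$ steps the weight $t^m$. The walks from any one vertex have total
  weight at most $C=\sum_m t^m\|A^m\one\|<\infty$.

  There are $(H^n\one)_a$ non-backtracking walks of $n+1$ steps that
  begin with the arc $a$. In each of them, choose any subset of the
  steps and replace every chosen step $i\to j$ by the block
  $i\to j\to i\to j$. The result determines both the original walk and
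  the subset: reading from the start, a block that begins with
  $i\to j$ has three steps exactly when the next step is $j\to i$.
  Summing the weights gives
  \[
    (t+t^3)^{n+1}(H^n\one)_a\le C.
  \]
  Hence $(t+t^3)\rho(H)\le1$. Now let $t\to1/r$.
\end{proof}

\begin{corollary}
  Every graph as in Theorem~\ref{th:main} satisfies
  $p_c\ge1/\rho(H)>1/\rho(A)$.
\end{corollary}

In summary, the non-backtracking bound and its tightness are the two
directions of one statement. Percolation at $p$ yields a test vector
for $1/p$, and on a tree a test vector for $\lambda$ yields
percolation above $1/\lambda$. Symmetry enters only in
Lemma~\ref{lem:test}, to produce a test vector for $\rho(H)$.

Neither Lemma~\ref{lem:tree} nor Eq.~(\ref{eq:onestep}) uses symmetry
or a bound on the degrees. On every infinite locally finite tree,
therefore, $1/p_c$ is the supremum of those $\lambda$ that have a test
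vector, which is a form of Lyons' theorem~\cite{Lyons90}. The proofs
also carry over to bond percolation: one adds to the events defining
$\theta_{ij}$ and $\theta^{(n)}_{ij}$ the requirement that the edge
$ij$ be open, and this edge supplies the factor $p$.

\end{document}
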